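\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\title{\bf Existence and Non-Existence of Doubly Periodic Self-Dual Electroweak Vortices at the Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.}
We study the $2\times2$ elliptic system that governs the doubly periodic self-dual vortices of the electroweak theory. In 1992 Spruck and Yang found a necessary condition for its solvability with $N$ prescribed vortex points. The condition is known to be sufficient unless a certain parameter equals $8\pi m$, $m\in\mathbb N$. We prove that none of these critical values can be removed: for every $m$, every Weinberg angle, every shape of the cell and all large $N$, there are vortex points for which no solution exists. On the other hand, when $m\sin^2\theta<1$, a constrained minimization yields a solution for most configurations of a large number of vortex points.
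\end{quote}

\section{Introduction}

A strong magnetic field destabilizes the vacuum of the Weinberg--Salam theory. Ambj{\o}rn and Olesen \cite{ao1,ao2} showed that the $W$-bosons then condense into a periodic array of vortices, which obeys first order self-dual equations when the Higgs and $Z$ masses coincide. The rigorous study of these equations began with Spruck and Yang \cite{sy}. Let $g$ be the coupling constant, $\varphi_0$ the vacuum value of the Higgs field and $\theta\in(0,\frac\pi2)$ the Weinberg angle. They proved that a periodic cell of area $A$ can carry $N$ vortices only if
\begin{equation}\label{nec}
g^2\varphi_0^2<\frac{4\pi N}{A}<\frac{g^2\varphi_0^2}{\cos^2\theta}.
\end{equation}
Their work left open whether \eqref{nec} guarantees a solution for arbitrarily prescribed vortex points. We refer to the monographs \cite{yang,tar} for this problem and its background.

The known results are expressed through the parameter
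\begin{equation}\label{rho}
\rho=\frac{4\pi N-g^2\varphi_0^2A}{\sin^2\theta},
\end{equation}
for which \eqref{nec} reads $0<\rho<4\pi N$. Existence was proved in \cite{sy} for $\rho<8\pi$, which settles the cases $N=1,2$. Bartolucci and Tarantello \cite{bt} treated $8\pi<\rho<16\pi$. Bartolucci and De Marchis \cite{bdm}, and Chen and Lin \cite{cl2}, reached every $\rho\notin8\pi\mathbb N$. At the critical values $\rho=8\pi m$ the compactness behind these results is no longer available, and to our knowledge the question has remained open.

The aim of this paper is to answer it. Condition \eqref{nec} is \emph{not} sufficient. At every critical value, solvability for large $N$ depends on the position of the vortices.

Our existence proof follows the work of Han and Tarantello \cite{ht} on non-Abelian Chern--Simons vortices, which builds on \cite{cy,nt}. There the mean values of the unknowns are eliminated by the natural constraints, and the reduced functional is minimized on an admissible set defined by reverse H\"older inequalities. A large parameter keeps the minimizer away from the boundary of that set. In our problem the large parameter is the total mass $4\pi N-\rho$ of the Higgs field. If the weight generated by the vortex points itself satisfies a reverse H\"older inequality, this scheme works beyond the Moser--Trudinger threshold $\rho=8\pi$ and is not affected by the critical values.

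The counterexamples come from weights with a single Gaussian peak, which violate that inequality as strongly as possible. The proof uses the natural constraints and the maximum principle, together with further tools. An isoperimetric argument shows that the peak carries a mass strictly between $0$ and $8\pi$. A blow-up analysis shows that the rest of the cell carries a multiple of $8\pi$, up to an error too small to make up the difference.

Non-existence at a critical value is known for the scalar equation $\Delta u+\re^u=8\pi\delta_0$ on rectangular tori, by Lin and Wang \cite{lw}. That integrable equation corresponds formally to the endpoint $\rho=4\pi N$, which \eqref{nec} excludes.

\section{Derivation of the elliptic system and statement of the main results}

In the unitary gauge the unknowns are a complex field $W$, a positive Higgs field $\varphi$, and real vector fields $P_j,Z_j$ $(j=1,2)$ with curvatures $P_{12},Z_{12}$. With $D_j=\partial_j-\ri g(P_j\sin\theta+Z_j\cos\theta)$, the self-dual equations are
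\begin{equation}\label{sd}
\left\{\begin{aligned}
&D_1W+\ri D_2W=0,\qquad Z_j=-\frac{2\cos\theta}{g}\,\epsilon_{jk}\partial_k\ln\varphi,\\
&P_{12}=\frac{g\varphi_0^2}{2\sin\theta}+2g\sin\theta\,|W|^2,\qquad
Z_{12}=\frac{g(\varphi^2-\varphi_0^2)}{2\cos\theta}+2g\cos\theta\,|W|^2,
\end{aligned}\right.
\end{equation}
subject to 't Hooft periodic boundary conditions. We measure lengths in units of $(g\varphi_0)^{-1}$ and set
\[
\re^{u_1}=\frac{4|W|^2}{\varphi_0^2},\qquad \re^{u_2}=\frac{\varphi^2}{\varphi_0^2},\qquad \gamma=\frac1{\cos^2\theta}.
\]
By \cite{sy}, there is a solution of \eqref{sd} for which $W$ vanishes exactly at the points $p_l$, with multiplicities $n_l$, if and only if the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u_1&=\re^{u_1}+\re^{u_2}-4\pi\sum_l n_l\delta_{p_l},\\
2\Delta u_2&=\gamma(\re^{u_2}-1)+\re^{u_1}
\end{aligned}\right.
\end{equation}
is solvable on the flat torus $\Omega$ defined by the cell. Here $N=\sum_ln_l$. For a solution, $u_2$ and $\re^{u_1}$ are smooth.

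We describe the shape of the cell by a flat torus $T$ of unit area. By \eqref{rho},
\[
\Omega=LT,\qquad L^2=4\pi N-\rho\sin^2\theta .
\]
We write $p_l=L\xi_l$ and call $D=\sum_ln_l\delta_{\xi_l}$ a \emph{configuration} of degree $N$. Let $G_T$ satisfy $-\Delta G_T=\delta_0-1$ and $\int_TG_T=0$, and put
\[
\Gamma_D=-\frac{4\pi}{N}\,G_T*D,\qquad h_D=\frac{\re^{N\Gamma_D}}{\int_T\re^{N\Gamma_D}} .
\]

The configurations with a given sum $\sum_l n_l\xi_l\in T$ are the zero divisors of the holomorphic sections $\vartheta$ of a line bundle of degree $N$. These sections form a space of dimension $N$. In a Hermitian metric of constant curvature we have $h_D=|\vartheta|^2$ when $\|\vartheta\|_2=1$. By a \emph{random configuration} we mean the divisor of a section chosen uniformly on this unit sphere.

\begin{theorem}\label{th1}
Fix $g,\varphi_0>0$, $\theta\in(0,\frac\pi2)$, a shape $T$ and an integer $m\ge1$. For $N>2m$ consider the cell of shape $T$ and area
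\[
A=\frac{4\pi N-8\pi m\sin^2\theta}{g^2\varphi_0^2},
\]
so that \eqref{nec} holds and $\rho=8\pi m$.

(i) For every sufficiently large $N$ there is a configuration of degree $N$ which is not the zero divisor of $W$ for any periodic solution of \eqref{sd}. If $m=1$, this is true of all configurations in a non-empty open subset of $T^N$.

(ii) If $m\sin^2\theta<1$, then with probability tending to $1$ as $N\to\infty$, a random configuration is the zero divisor of $W$ for some periodic solution of \eqref{sd}.
\end{theorem}

To describe the configurations in (i), fix $r>0$ such that the closed disc $\overline B_{4r}$ centered at $0$ is embedded in $T$. Let $\sigma$ be the probability measure obtained from the Lebesgue measure of $T$ by removing the mass of $B_{4r}$ and spreading it uniformly over $\partial B_{4r}$. Concerning \eqref{sys}, we prove:

\begin{theorem}\label{th2}
Fix $\theta$ and $T$.

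1. Let $\rho>0$ and an integer $k>2$ satisfy $\frac{k}{k-1}\rho\sin^2\theta<8\pi$. For every $M\ge1$ there is $N_1$ such that \eqref{sys} has a solution whenever $N\ge N_1$ and $\|h_D\|_{L^k(T)}\le M$.

2. Let $\rho=8\pi m$ with an integer $m\ge1$. Let $D_N$ be configurations of degree $N\to\infty$, supported in $T\setminus B_{4r}$, such that
\begin{equation}\label{hyp}
m\le n_l\le 2m,\qquad \mathrm{dist}(\xi_l,\xi_j)\ge\frac1N\quad(l\ne j),\qquad \frac1ND_N\rightharpoonup\sigma .
\end{equation}
Then \eqref{sys} has no solution when $N$ is large.
\end{theorem}

\begin{remark}
Some configurations are solvable for every $\rho\in(0,4\pi N)$. Indeed, if the vortex points form a subgroup of order $N$ of $T$, one passes to the quotient torus and uses the case $N=1$ of \cite{sy}. For the physical value $\sin^2\theta\approx0.23$, part (ii) of Theorem \ref{th1} covers $m\le4$.
\end{remark}

Section 3 contains the existence statements and Section 4 the non-existence statements.

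\section{Existence of doubly periodic solutions}

We begin with the natural constraints and a pointwise bound. Both are well known.

\begin{proposition}\label{pr1}
Every solution of \eqref{sys} satisfies $\re^{u_2}\le1$ and
\begin{equation}\label{con}
\int_\Omega\re^{u_1}=\rho,\qquad \int_\Omega\re^{u_2}=\mu:=4\pi N-\rho,\qquad \int_\Omega(1-\re^{u_2})=\frac\rho\gamma .
\end{equation}
\end{proposition}

{\bf Proof.}\quad Evaluate the second equation at a maximum point of $u_2$ to get the bound. Integrating both equations and using $|\Omega|=L^2$, we obtain \eqref{con}. $\square$

\subsection{Constrained minimization}

In this section we work on $T$ and write $h=h_D$. We decompose
\[
L^2\re^{u_1(L\xi)}=h\,\re^{w_1+c_1},\qquad L^2\re^{u_2(L\xi)}=\re^{w_2+c_2},
\]
where $c_i\in\mathbb R$ and $w_i\in E:=\{w\in W^{1,2}(T):\int_Tw=0\}$. The constraints \eqref{con} give
\[
\re^{c_1}=\frac{\rho}{\int_Th\re^{w_1}},\qquad \re^{c_2}=\frac{\mu}{\int_T\re^{w_2}} .
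\]
With these values, consider on $E\times E$ the functional (cf. \cite{sy,bt})
\[
J(w_1,w_2)=\frac12\|\nabla w_1\|_2^2+\frac{\cot^2\theta}{2}\|\nabla(w_1+2w_2)\|_2^2-\rho\ln\int_Th\re^{w_1}+2\mu\ln\int_T\re^{w_2}.
\]
Its critical points satisfy
\[
-\Delta w_1=h\re^{w_1+c_1}+\re^{w_2+c_2}-4\pi N,\qquad
\Delta(w_1+2w_2)=\tan^2\theta\,(\re^{w_2+c_2}-\mu).
\]
Since $\gamma=1+\tan^2\theta$ and $\gamma\mu+\rho=\gamma L^2$, they give solutions of \eqref{sys}. The last term of $J$ is non-negative by Jensen's inequality, and $J(0,0)=0$.

We use the Moser--Trudinger inequality \cite{fon},
\begin{equation}\label{mt}
\int_T\re^w\le C_T\exp\Big(\frac1{16\pi}\|\nabla w\|_2^2\Big),\qquad w\in E,
\end{equation}
and its standard consequence: weak convergence in $E$ implies strong convergence of the exponentials in every $L^q(T)$, $q<\infty$.

Following \cite{ht}, for $\Lambda>M^2$ we define the admissible set
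\[
\mathcal A=\Big\{(w_1,w_2)\in E\times E:\ \int_Th^2\re^{2w_1}\le\Lambda\Big(\int_Th\re^{w_1}\Big)^2\Big\}.
\]
It is weakly closed and contains $(0,0)$. The next lemma is the interpolation argument of Nolasco and Tarantello, as used in \cite{nt,ht}.

\begin{lemma}\label{l1}
There is $C_\Lambda$, independent of $N$ and $D$, such that on $\mathcal A$
\[
J(w_1,w_2)\ge\frac14\|\nabla w_1\|_2^2+\frac{\cot^2\theta}{2}\|\nabla(w_1+2w_2)\|_2^2+2\mu\ln\int_T\re^{w_2}-C_\Lambda .
\]
\end{lemma}

{\bf Proof.}\quad Let $s\in(0,1)$. H\"older's inequality gives
\[
\Big(\int_Th\re^{w_1}\Big)^{2-s}\le\int_Th^s\re^{sw_1}\,\Big(\int_Th^2\re^{2w_1}\Big)^{1-s}.
\]
Hence on $\mathcal A$, using $\int_Th=1$,
\[
\Big(\int_Th\re^{w_1}\Big)^s\le\Lambda^{1-s}\int_Th^s\re^{sw_1}\le\Lambda^{1-s}\Big(\int_T\re^{\frac{s}{1-s}w_1}\Big)^{1-s}.
\]
By \eqref{mt},
\[
\ln\int_Th\re^{w_1}\le\frac{s}{16\pi(1-s)}\|\nabla w_1\|_2^2+\frac{1-s}{s}\ln(C_T\Lambda),
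\]
and it suffices to take $s$ small. $\square$

\medskip
As $J$ is weakly lower semicontinuous, it attains its infimum on $\mathcal A$. Part 1 of Theorem \ref{th2} therefore follows from:

\begin{lemma}\label{l2}
If $\Lambda$ is fixed large enough, then for all large $N$ and all $D$ with $\|h\|_k\le M$, the inequality defining $\mathcal A$ is strict at every minimizer.
\end{lemma}

{\bf Proof.}\quad Suppose that equality holds for minimizers $(w_{1,N},w_{2,N})$ along a sequence $N\to\infty$. Since the minimum is at most $0$, Lemma \ref{l1} shows that they are bounded in $E\times E$ and that $\ln\int_T\re^{w_{2,N}}\le C_\Lambda/(2\mu)\to0$. Let $(w,\tilde w)$ be a weak limit. Then $\int_T\re^{\tilde w}=1$, and so $\tilde w=0$ by the equality case of Jensen's inequality.

Put $k'=k/(k-1)$. From $J\le0$ we get $\int_Th\re^{w_{1,N}}\ge1$. Passing to the limit in $J\le0$ and using \eqref{mt}, we also get
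\[
\frac{\|\nabla w\|_2^2}{2\sin^2\theta}\le\rho\ln\big(M\|\re^w\|_{k'}\big)\le\rho\ln(MC_T)+\frac{\rho k'}{16\pi}\|\nabla w\|_2^2 .
\]
Since $k'\rho\sin^2\theta<8\pi$, this bounds $\|\nabla w\|_2$ independently of $\Lambda$. Consequently
\[
\Lambda\le\limsup_{N\to\infty}\int_Th^2\re^{2w_{1,N}}\le M^2\|\re^{2w}\|_{k/(k-2)}\le C_1,
\]
with $C_1$ depending only on $M,k,\rho,\theta,T$. This is impossible if $\Lambda>C_1$. $\square$

\subsection{Random configurations}

We now prove Theorem \ref{th1}(ii), by a standard moment bound (cf. \cite{sz}). Choose an integer $k>2$ with $\frac k{k-1}m\sin^2\theta<1$. Since $\Delta\ln h_D\ge-4\pi N$, the function $h_D\re^{\pi N|\xi-\xi_0|^2}$ is subharmonic near any point $\xi_0$. The mean value inequality on a disc of radius $N^{-1/2}$ gives $h_D(\xi_0)\le N$ for large $N$. So evaluation at $\xi_0$ is a linear functional of norm at most $\sqrt N$ on the space of sections.

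A coordinate $\zeta_1$ on the unit sphere of $\C^N$ satisfies
\[
\mathbb E|\zeta_1|^{2k}=\frac{k!\,(N-1)!}{(N+k-1)!}\le \frac{k!}{N^{k}}.
\]
Hence $\mathbb E\|h_D\|_k^k\le k!$. By part 1 of Theorem \ref{th2}, for $N\ge N_1(M)$ a solution exists outside an event of probability at most $k!M^{-k}$. Since $M$ is arbitrary, the claim follows.

\section{Non-existence of doubly periodic solutions}

We identify $\mathbb R^2$ with $\C$, denote the Euclidean scalar product by a dot, and set
\[
K(z)=\frac1{2\pi}\ln\frac1{|z|}.
\]
The letters $c,C$ denote positive constants which do not depend on the index of the sequence under consideration. We first prove two auxiliary results.

\subsection{An inequality in the plane}

\begin{lemma}\label{l3}
Let $S\subset\C$ be finite. If $S\neq\emptyset$, let $\nu=8\pi\sum_{q\in S}\delta_q$. If $S=\emptyset$, let $\nu$ have a smooth positive density bounded by $C\re^{-|z|}$. Let $0\le v\in L^1_{\rm loc}(\C)$ satisfy
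\begin{equation}\label{pl}
-2\Delta v+\gamma f=\nu,\qquad f=1-\re^{-v}\in L^1(\C).
\end{equation}
Assume that $v$ is real analytic off $S$ and that $\nabla v$ is bounded outside some disc. Define $\Phi$, up to a constant, and $\mathcal P$ by
\begin{equation}\label{Phi}
\nabla\Phi=-\frac z2-\nabla K*f,\qquad \mathcal P=-\int_\C z\cdot\nabla\Phi\,\ud\nu .
\end{equation}
Then $\mathcal P\ge0$, and $\mathcal P>0$ if $S=\emptyset$. If $S=\{q\}$, then $v$ is radial about $q$ and $\mathcal P=4\pi|q|^2$.
\end{lemma}

{\bf Proof.}\quad Near $q\in S$ the function $v+2\ln|z-q|$ is smooth by elliptic regularity. So $f$ and $\Phi$ are smooth on $\C$, and $\Delta\Phi=-\re^{-v}$. Being Lipschitz and integrable, $f$ tends to $0$ at infinity. Hence $-2\Delta v+\frac12v\le C\re^{-|z|}$ outside a disc. Comparison with a multiple of $\re^{-|z|/4}$ and interior estimates show that $v$ and $\nabla v$ decay exponentially. This justifies the integrations by parts below. In particular,
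\[
\nu(\C)=\gamma F,\qquad\text{where } F=\int_\C f .
\]

Since $\Delta(z\cdot\nabla\Phi)=-\mathrm{div}(z\re^{-v})$, we have
\[
\int(z\cdot\nabla\Phi)\Delta v=\int\re^{-v}z\cdot\nabla v=\int z\cdot\nabla f=-2F .
\]
Symmetrizing the double integral, we also find
\[
\int f\,z\cdot\nabla\Phi=-\frac12\int|z|^2f+\frac{F^2}{4\pi}.
\]
Therefore \eqref{pl} yields
\begin{equation}\label{P}
\mathcal P=\frac\gamma2\int|z|^2f-\frac{\gamma F^2}{4\pi}-4F .
\end{equation}

We estimate the right-hand side by a level set argument in the manner of Talenti \cite{tal}. The level sets of $v$ have measure zero, by analyticity. For $t>0$ let
\[
a(t)=|\{v>t\}|,\qquad \Theta(t)=\int_{\{v\le t\}}f .
\]
The set $\{v>t\}$ is bounded and contains $S$. For a regular value $t$, the divergence theorem gives
\begin{equation}\label{flux}
\int_{\{v=t\}}|\nabla v|=\frac12\nu(\{v>t\})-\frac\gamma2\int_{\{v>t\}}f\le\frac\gamma2\Theta(t).
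\end{equation}
By the isoperimetric and Cauchy--Schwarz inequalities,
\[
4\pi a(t)\le\frac\gamma2\Theta(t)\int_{\{v=t\}}\frac1{|\nabla v|}.
\]
We multiply by $\re^{-t}$ and integrate. As $\int_0^\infty\re^{-t}a(t)\,\ud t=F$, the coarea formula gives
\begin{equation}\label{iso}
4\pi F\le\frac\gamma2\int(1-f)\,\Theta(v)=\frac\gamma2\left(\iint_{\{v(\zeta)\le v(z)\}}f(\zeta)-\frac{F^2}2\right).
\end{equation}
Among sets of given area, the centered disc minimizes $\int|z|^2$. Thus $\frac12a(t)^2\le\pi\int_{\{v>t\}}|z|^2$, and
\[
\iint_{\{v(\zeta)\le v(z)\}}f(\zeta)=\int_0^\infty\re^{-t}\frac{a(t)^2}2\,\ud t\le\pi\int|z|^2f .
\]
Together with \eqref{P} and \eqref{iso}, this shows that $\mathcal P\ge0$. If $S=\emptyset$, the inequality in \eqref{flux} is strict for every regular value in $(0,\max v)$, so $\mathcal P>0$.

Finally, let $S=\{q\}$. The difference between $v$ and any of its rotations about $q$ is smooth and tends to $0$ at infinity. It vanishes by the maximum principle. So $f$ is radial about $q$, whence $\nabla\Phi(q)=-q/2$ and $\mathcal P=4\pi|q|^2$. $\square$

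\subsection{The mass of a single bubble}

Let $B$ be the unit disc. We need the following theorem of Y.Y. Li \cite[Theorem 0.3]{li}.

\begin{quote}
Let $-\Delta y_n=Q_n\re^{y_n}$ in $B$, with $c\le Q_n\le C$ and $|\nabla Q_n|\le C$. Suppose that $y_n$ has bounded oscillation on $\partial B$ and that $Q_n\re^{y_n}\rightharpoonup8\pi\delta_0$ in $\overline B$. Let $z_n\to0$ be a maximum point of $y_n$ and put $\vep_n=\re^{-y_n(z_n)/2}$. Then the ratio of $\re^{y_n}$ to $\vep_n^2(\vep_n+|z-z_n|)^{-4}$ lies between two positive constants on $\overline B$.
\end{quote}

The mass of a bubble usually differs from $8\pi$ by a term of order $\vep_n^2\ln\vep_n$, see \cite{cl1}. For our system this term is absent, because the Higgs field vanishes at the bubble in the limit. We must then find the sign of the next term, as was done in \cite{ccl} for the mean field equation on planar domains.

\begin{lemma}\label{l4}
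Let $U_n,V_n$ be smooth positive functions on $\overline B$, with $V_n\le1$ and $\int_BU_n\le C$. Define $H_n$ by $U_n=H_n\exp(K*(\mathbf 1_BU_n))$, and assume that
\begin{equation}\label{loc}
\Delta\ln H_n=-V_n,\qquad |\nabla\ln H_n|+|\nabla\ln(U_nV_n^2)|\le C\qquad\text{in }B .
\end{equation}
Assume also that $U_n$ is bounded on compact subsets of $\overline B\setminus\{0\}$ and converges weakly to a measure with an atom of mass $8\pi$ at $0$. Put $b_n=\frac12\int_{\partial B}U_n$. Then:

i) $b_n\to0$ and $\int_BU_n=8\pi+O(b_n)$.

ii) If $\nabla\ln H_n\to\nabla\Phi$ uniformly in $B$, where $\Phi$ is radial and non-increasing, then
\[
\int_BU_n\le8\pi-b_n+o(b_n).
\]
\end{lemma}

{\bf Proof.}\quad We have $H_n(0)\to0$. Otherwise $\liminf U_n\ge c|z|^{-4}$ along a subsequence, against Fatou's lemma. Hence $U_n\rightharpoonup8\pi\delta_0$, and Li's theorem applies with $Q_n=H_n/H_n(0)$ and $Q_n\re^{y_n}=U_n$. We drop the index $n$ and write $\zeta=z-z_n$. We obtain
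\begin{equation}\label{bub}
\frac{c\,\vep^2}{(\vep+|\zeta|)^4}\le U\le\frac{C\vep^2}{(\vep+|\zeta|)^4},\qquad c\,\vep^2\le b\le C\vep^2 .
\end{equation}
On $\partial B$ we have $UV^2\le C\vep^2$. By \eqref{loc} the same holds in $B$, so $V\le C(\vep+|\zeta|)^2$.

Let $\psi=\partial_z\ln H$. We claim that there are bounded constants $a_0,a_1$ such that
\begin{equation}\label{tay}
\psi=a_0+a_1\zeta+R,\qquad |R|\le C(\vep+|\zeta|)^{3/2}\quad\text{in }B .
\end{equation}
Since $\partial_{\bar z}\psi=-V/4$, the function $\psi$ is the sum of the Cauchy transform of $-V\mathbf 1_B/4$ and of a bounded holomorphic function. The latter has an expansion of the form \eqref{tay}. The part of $V$ on $\{|\zeta|\le\vep\}$ contributes $O(\vep^3)$. On the remaining set $V\le C|\zeta|^{1/2}$, and we use
\[
\frac1{\zeta-\omega}=-\frac1\omega-\frac\zeta{\omega^2}+\frac{\zeta^2}{\omega^2(\zeta-\omega)},\qquad
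\int_\C\frac{|\zeta|^2\,\ud\omega}{|\omega|^{3/2}|\zeta-\omega|}=C|\zeta|^{3/2},
\]
where $\ud\omega$ is the area element. This proves \eqref{tay}.

For a polynomial $Y(z)$ we integrate $\partial_z(YU)$ over $B$. Since $\partial_zK=-1/(4\pi z)$, symmetrization gives
\begin{equation}\label{kw}
\int_B(Y'+Y\psi)U-\frac1{8\pi}\iint_{B\times B}\frac{Y(z)-Y(\omega)}{z-\omega}U(z)U(\omega)=\frac12\int_{\partial B}\bar zYU .
\end{equation}
Put $I_j=\int_B\zeta^jU$, so that $I_0\to8\pi$. By \eqref{bub} and \eqref{tay},
\[
I_1=O(\vep),\qquad\int_B|R|U=O(\vep^{3/2}),\qquad\int_B(|\zeta R|+|\zeta|^3)U=O(\vep^2).
\]
The choices $Y=1$ and $Y=\zeta^3$ in \eqref{kw} give
\[
a_0I_0+a_1I_1=O(\vep^{3/2}),\qquad \Big(3-\frac{I_0}{4\pi}\Big)I_2=\frac{I_1^2}{8\pi}+O(\vep^2).
\]
Thus $a_0=O(|a_1|\vep+\vep^{3/2})$ and $I_2=O(\vep^2)$. The choice $Y=\zeta$ now gives
\begin{equation}\label{mass}
\frac{I_0}{8\pi}(8\pi-I_0)=b-\mathrm{Re}\int_B\zeta RU+O(|a_1|\vep^2)+o(\vep^2),
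\end{equation}
and i) follows.

In the situation of ii), any limit $(\alpha_0,\alpha_1)$ of $(a_0,a_1)$ satisfies $\partial_z\Phi=\alpha_0+\alpha_1z+O(|z|^{3/2})$. On each circle centered at $0$, the function $\partial_z\Phi$ is a multiple of $\bar z$. Comparing Fourier coefficients, we get $\alpha_0=\alpha_1=0$. So $a_1\to0$, and $\mathrm{Re}(\zeta R)\to\frac12z\cdot\nabla\Phi\le0$ uniformly.

For fixed $\delta>0$, the function $\vep^{-2}U$ is bounded on $\{|\zeta|\ge\delta\}$, while
\[
\vep^{-2}\int_{\{|\zeta|<\delta\}}|\zeta R|U\le C\delta^{1/2}.
\]
Therefore $\limsup\vep^{-2}\,\mathrm{Re}\int_B\zeta RU\le0$, and ii) follows from \eqref{mass}. $\square$

\subsection{Concentration on the torus}

We turn to part 2 of Theorem \ref{th2}. Suppose by contradiction that \eqref{sys} has a solution $(u_1,u_2)$ for infinitely many $N$. We pass to subsequences freely and omit the index $N$. Note that $N/L^2\to1/(4\pi)$.

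First we describe the background function. Taking Laplacians, one checks that $\Gamma_\sigma=-4\pi G_T*\sigma$ is given by
\[
\Gamma_\sigma(\xi)=\Gamma_\sigma(0)-\pi\min\{|\xi|,4r\}^2,
\]
where $|\xi|$ is the distance from $0$. By \eqref{hyp}, $\Gamma_{D_N}\to\Gamma_\sigma$ in $C^2_{\rm loc}(B_{4r})$. Since $-G_T$ is a decreasing limit of continuous functions, we also have $\limsup\Gamma_{D_N}(\xi_N)\le\Gamma_\sigma(\xi)$ whenever $\xi_N\to\xi$ in $T$.

In particular, $\Gamma_{D_N}$ has a critical point tending to $0$. After a translation we may assume that $\nabla\Gamma_{D_N}(0)=0$. Then $u_0(z)=N\big(\Gamma_{D_N}(z/L)-\Gamma_{D_N}(0)\big)$ satisfies $D^2u_0\to-\frac12\mathrm{Id}$ uniformly on $B_{3rL}$. Setting $\Omega_0=B_{rL}$, we have for large $N$
\begin{gather}
u_0\to-\frac{|z|^2}4\ \text{ in }C^1_{\rm loc}(\C),\qquad
z\cdot\nabla u_0\le-\frac{|z|^2}4\ \text{ and }\ u_0\le-\frac{|z|^2}8\ \text{ in }B_{3rL},\label{in}\\
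u_0\le-cN\quad\text{in }\Omega\setminus\Omega_0 .\label{out}
\end{gather}

Let $G(z)=G_T(z/L)$. Its gradient is odd, and
\begin{equation}\label{G}
G(z)=\frac1{2\pi}\ln\frac L{|z|}+O(1),\qquad|\nabla G(z)|\le\frac C{|z|},\qquad|\nabla(G-K)|\le\frac CL\ \text{ in }B_{3rL}.
\end{equation}
Set $U=\re^{u_1}$, $V=\re^{u_2}$ and $f=1-V$. Separating the mean values in \eqref{sys}, we get
\begin{equation}\label{rep}
u_1=u_0+G*(U-f)+\mathrm{const},\qquad 2u_2=-G*(U-\gamma f)+\mathrm{const}.
\end{equation}
By Proposition \ref{pr1}, $\int_\Omega U=8\pi m$, $0\le f\le1$ and $\int_\Omega f\le C$. Hence
\begin{equation}\label{f}
|G*f|\le C\ln N,\qquad|\nabla G*f|\le C,\qquad|\nabla(u_1+2u_2-u_0)|\le C .
\end{equation}

For a smooth vector field $X$ on $\Omega$, the identity $\int_\Omega\mathrm{div}(XU)=0$ takes the symmetrized form (cf. \cite{suz})
\begin{equation}\label{vir}
\int_\Omega\big[\mathrm{div}X+X\cdot\nabla(u_0-G*f)\big]U+\frac12\iint_{\Omega\times\Omega}\kappa_X(z,\omega)U(z)U(\omega)=0,
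\end{equation}
where $\kappa_X(z,\omega)=(X(z)-X(\omega))\cdot\nabla G(z-\omega)$. By \eqref{G}, $|\kappa_X|\le C\|\nabla X\|_\infty$.

Parts i) and ii) of the next lemma are versions of results in \cite{bm,bt}. We include their short proofs.

\begin{lemma}\label{l5}
Let $q=q_N\in\Omega$, $t=t_N\in(0,1]$ and $\tilde U(z)=t^2U(q+tz)$.

i) If $\int_B\tilde U\le\pi$, then $\tilde U\le C$ on $B_{1/2}$, with an absolute constant $C$.

ii) Suppose that, for a fixed integer $n\ge0$, the function $u_0(q+tz)-2n\ln|z|$ has bounded gradient in a fixed neighborhood of $0$. If $\tilde U$ converges weakly to a measure with an atom of mass $\alpha>0$ at $0$, then $\alpha=8\pi(1+n)$.

iii) $\int_{B_{2rL}}|z|\,U\le C$.
\end{lemma}

{\bf Proof.}\quad i) Let $y=K*(\mathbf 1_B\tilde U)$. The function $\ln\tilde U-y+|z|^2/4$ is subharmonic in $B$ and is at most $\tilde U+C$. By the mean value inequality, $\tilde U\le C\re^y$ on $B_{3/4}$. Jensen's inequality gives $\int_B\re^{2y}\le C$, because $\re^{2\pi K}=|z|^{-1}$ is locally integrable. So $\tilde U$ is bounded in $L^2(B_{3/4})$, and then $y\le C$ on $B_{1/2}$.

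ii) Fix a smooth function $0\le\eta\le1$ with $\eta=1$ on $[0,2]$ and $\eta=0$ on $[3,\infty)$. We use \eqref{vir} in the rescaled variable, with $X=\eta(|z|/\delta)z$, and let first $N\to\infty$ and then $\delta\to0$. The single integral tends to $(2+2n)\alpha$.

The kernel $\kappa_X$ is bounded independently of $\delta$. It tends to $-\frac1{2\pi}$ on $B_\delta\times B_\delta$, and it is $O(\sqrt\delta)$ if one of the two points lies outside $B_{\sqrt\delta}$. The limit mass of $\{\delta\le|z|\le\sqrt\delta\}$ tends to $0$ with $\delta$. Therefore $(2+2n)\alpha=\alpha^2/(4\pi)$.

iii) Take $X=\eta\big(|z|/(rL)\big)\,z/\sqrt{1+|z|^2}$ in \eqref{vir}. Both $X$ and $\nabla X$ are uniformly bounded, so $-\int_\Omega(X\cdot\nabla u_0)U\le C$. Now use \eqref{in}. $\square$

\medskip
Let $\nu$ be the weak limit of $U\mathbf 1_{\Omega_0}$ on $\C$, and let $S$ be its set of atoms. By Lemma \ref{l5}, each atom has mass $8\pi$, so $S$ is finite. Moreover,
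\[
\rho_0:=\int_{\Omega_0}U\to\nu(\C).
\]
Let $S_\delta$ be the $\delta$-neighborhood of $S$. Parts i) and iii) of the lemma give $U\le C_\delta$ on $B_{3rL/2}\setminus S_\delta$. By \eqref{G}--\eqref{f} it follows that
\begin{equation}\label{grad}
|\nabla(u_1-u_0)|+|\nabla u_2|\le C_\delta\qquad\text{in }\Omega_0\setminus S_\delta .
\end{equation}
Fix $z_*\in\C\setminus S$ and put $\lambda=U(z_*)$, so that $0<\lambda\le C$. We have no lower bound for $\lambda$ in terms of $N$, so all errors must be compared with $\lambda$ itself. From \eqref{in} and \eqref{grad} we get
\begin{equation}\label{gau}
U\le C_\delta\lambda\,\re^{-|z|^2/16}\quad\text{in }\Omega_0\setminus S_\delta,\qquad\rho_0\ge c\lambda .
\end{equation}

\begin{lemma}\label{l6}
There is an integer $m'\ge1$ such that $\rho_0=8\pi m'+o(\lambda)$.
\end{lemma}

{\bf Proof.}\quad We work at the scale $\tau=N^{-2}$. Given $z\in\Omega$, all vortex points but the nearest one are at distance at least $L/(2N)$ from $z$. Together they contribute at most $CN^2/L\le C/\tau$ to $|\nabla u_0(z)|$. Since $n_l\le2m$, for each $\delta>0$ we obtain
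\begin{equation}\label{u0}
\begin{gathered}
\tau|\nabla u_0|\le C_\delta\quad\text{outside }\textstyle\bigcup_lB_{\delta\tau}(p_l),\\
\tau\big|\nabla(u_0-2n_l\ln|z-p_l|)\big|\le C\quad\text{in }B_\tau(p_l).
\end{gathered}
\end{equation}

Call a sequence $q=q_N\in\Omega\setminus B_{rL/2}$ a \emph{spike} if $\tau^2U(q+\tau z)$ converges weakly to a measure with an atom of mass at least $\pi$ at $0$. By Lemma \ref{l5} i), any sequence in this region with $\tau^2U(q)\to\infty$ is a spike, up to a subsequence.

We claim that there are spikes $q^1,\dots,q^j$ $(j\ge0)$, at mutual distances at least $c\tau$, such that for every $\delta>0$
\begin{equation}\label{sp}
\tau^2U\le C_\delta\qquad\text{outside }B_{rL/2}\cup\bigcup_iB_{\delta\tau}(q^i).
\end{equation}
Indeed, as long as \eqref{sp} fails for some $\delta$, we can add a new spike to the list. The process stops because the total mass is $8\pi m$. By Lemma \ref{l5} iii), the spikes lie outside $B_{3rL/2}$.

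Every spike stays at distance at least $c\tau$ from the vortex points. Otherwise we could center it at a vortex point. Then \eqref{u0} and Lemma \ref{l5} ii) would give it the mass $8\pi(1+n_l)>8\pi m$, which is impossible. By the same lemma, every spike has mass $8\pi$.

Fix $\delta>0$ so small that the discs $B_{4\delta\tau}(q^i)$ are disjoint and contain no vortex point. Let $\Omega_1$ be the complement of $\Omega_0\cup\bigcup_iB_{\delta\tau}(q^i)$. For $z\in\Omega_1$ we have $U\le C\tau^{-2}$ on $B_{\delta\tau/2}(z)$, so $|G*U(z)|\le C\ln N$ by \eqref{G}. The same bound holds at $z_*$. Comparing \eqref{rep} at $z$ and at $z_*$, and using \eqref{f} and \eqref{out}, we find
\begin{equation}\label{small}
U\le\lambda N^C\re^{u_0}\le\lambda\re^{-cN}\qquad\text{in }\Omega_1 .
\end{equation}
In particular, $\int_{\Omega_1}U=o(\lambda)$.

Put $t=\delta\tau$. The functions $t^2U(q^i+tz)$ and $t^2V(q^i+tz)$ satisfy the assumptions of Lemma \ref{l4}. Indeed, the equation in \eqref{loc} is the first equation of \eqref{sys}. The gradient bounds follow from \eqref{G}--\eqref{f} and \eqref{u0}, since \eqref{sp} bounds $t^2U$ on the annulus $t\le|z-q^i|\le2t$. By Lemma \ref{l4} i) and \eqref{small},
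\[
\int_{B_{\delta\tau}(q^i)}U=8\pi+o(\lambda).
\]
The constraint $\int_\Omega U=8\pi m$ now gives $\rho_0=8\pi(m-j)+o(\lambda)$. Finally, $m'=m-j\ge1$, because $\rho_0\ge c\lambda$. $\square$

\subsection{The mass of the peak}

It remains to show that Lemma \ref{l6} is incompatible with the behavior of the solution in $\Omega_0$.

\begin{lemma}\label{l7}
We have $\nu=8\pi\delta_0$ and $\lambda\to0$. Moreover, $\nabla(u_0-G*f)\to\nabla\Phi$ locally uniformly in $\C$, where $\Phi$ is radial and strictly decreasing.
\end{lemma}

{\bf Proof.}\quad By \eqref{rep}, $\nabla u_2$ is bounded in $L^{3/2}_{\rm loc}(\C)$. Since $\int_\Omega f\le C$, we have $-\ln2\le u_2\le0$ on at least half of a fixed large disc. So $u_2$ is bounded in $W^{1,3/2}_{\rm loc}(\C)$, and $u_2\to-v$ in $L^1_{\rm loc}$ and a.e.

The limit $v\ge0$ solves \eqref{pl}, with $f_\infty=1-\re^{-v}\in L^1(\C)$ in place of $f$. By \eqref{grad}, its gradient is bounded outside a disc. By \eqref{in} and \eqref{G}, $\nabla(u_0-G*f)\to\nabla\Phi$ locally uniformly, where $\Phi$ is defined from $f_\infty$ as in \eqref{Phi}.

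If $S=\emptyset$, then \eqref{gau} and Lemma \ref{l6} give $\lambda\ge c$. So $(u_1,u_2)$ converges locally to a solution of \eqref{sys} in $\C$ without sources. This solution is real analytic, and $\nu$ has a positive density with Gaussian decay.

If $S\ne\emptyset$, we apply Lemma \ref{l4} i) on a small disc around a point of $S$. Together with \eqref{grad}, it shows that $\lambda\to0$. By \eqref{gau}, $\nu=8\pi\sum_{q\in S}\delta_q$, and so $v$ is real analytic off $S$. Thus Lemma \ref{l3} applies in both cases.

Now take $X=\eta(|z|/\ell)z$ in \eqref{vir}, and let first $N\to\infty$ and then $\ell\to\infty$. The kernel $\kappa_X$ is bounded independently of $\ell$. It tends to $-\frac1{2\pi}$ on $B_\ell\times B_\ell$, and it is $O(\ell/L)$ if one point lies outside $\Omega_0$. The mass of $\Omega_0\setminus B_\ell$ is $O(1/\ell)$. Since $\nu(\C)=8\pi m'$, we obtain
\[
\mathcal P=2\nu(\C)-\frac{\nu(\C)^2}{4\pi}=16\pi m'(1-m')\le0 .
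\]
By Lemma \ref{l3} we conclude in turn that $m'=1$ and $\mathcal P=0$, that $S$ is a single point, and that this point is $0$. Then $f_\infty$ and $\Phi$ are radial. As $\Delta\Phi=-\re^{-v}<0$ off the origin, $\Phi$ is strictly decreasing. $\square$

\medskip
{\bf Proof of Theorem \ref{th2}, part 2.}\quad By \eqref{gau} and \eqref{G}, for each $\delta>0$ the contribution of $U\mathbf 1_{\Omega\setminus B_\delta}$ to $\nabla G*U$ tends to $0$ locally uniformly. By \eqref{rep} and Lemma \ref{l7},
\[
\nabla u_1\to\nabla(\Phi-4\ln|z|)\qquad\text{locally uniformly in }\C\setminus\{0\}.
\]
Choosing the additive constant in $\Phi$, we get $U/\lambda\to\re^{\Phi}|z|^{-4}$ there.

For the same reasons, Lemma \ref{l4} ii) applies to $U$ and $V$ on the unit disc. Let $\Phi(1)$ be the value of $\Phi$ on $\partial B$. Then $b/\lambda\to\pi\re^{\Phi(1)}$, so
\[
\int_BU\le8\pi-\lambda\pi\re^{\Phi(1)}+o(\lambda).
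\]
By \eqref{gau} and dominated convergence,
\[
\int_{\Omega_0\setminus B}U=\lambda\int_{\{|z|>1\}}\frac{\re^\Phi}{|z|^4}+o(\lambda).
\]
Since $\int_{\{|z|>1\}}|z|^{-4}=\pi$ and $\Phi$ is strictly decreasing, we conclude that
\[
\limsup_{N\to\infty}\frac{\rho_0-8\pi}{\lambda}\le\int_{\{|z|>1\}}\frac{\re^{\Phi}-\re^{\Phi(1)}}{|z|^4}<0 .
\]
This contradicts Lemma \ref{l6}. $\square$

\medskip
{\bf Proof of Theorem \ref{th1}(i).}\quad Choose $\lfloor N/m\rfloor$ points of $T\setminus B_{4r}$ whose empirical measures converge to $\sigma$. Discs of radius $3/N$ around at most $N$ points cover an area $O(1/N)$. So we can move the points one after another, each by $O(N^{-1/2})$, until they are at distance at least $3/N$ from each other and from $B_{4r}$. Give each point the multiplicity $m$, and add the remainder of $N$ modulo $m$ to one of them. The resulting configurations satisfy \eqref{hyp}, and part 2 of Theorem \ref{th2} applies.

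If $m=1$ all the points are simple, and the hypotheses persist when each point is moved by less than $1/N$. If some such perturbation were solvable for infinitely many $N$, Theorem \ref{th2} would be contradicted. So for large $N$ none of them is solvable. $\square$

\medskip
Our argument gives no explicit bound on how large $N$ must be, and it does not decide whether non-existence already occurs for $N=3$, $\rho=8\pi$. It also leaves open whether, at a critical value, the local minimizer of Section 3 is accompanied by a solution of mountain-pass type, as happens in \cite{ht}.

\end{document}
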